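\documentclass[12pt]{iopart}
\usepackage{amssymb}
\begin{document}

\title{Reduction of heating rate from mobile adsorbates in a planar ion trap by pulsed-laser polishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The electric-field noise from dipolar adsorbates diffusing over a rough ion-trap electrode is bounded from above and below, without expanding in the roughness.
This noise is negligible above a flat electrode.
Roughness alone makes it scale as $d^{-4}$ with ion height $d$, and at small slope its frequency exponent equals the roughness exponent of the surface.
Smoothing over a length $\xi$, as in the usual model of pulsed-laser polishing, is proved to reduce it in every motional mode.
For nanometre-scale roughness, $d=80~\mu$m and $\xi=1~\mu$m, the guaranteed reduction exceeds a factor of $10^3$ with no adsorbate removed.
The factors measured for laser cleaning and ion milling are about 2 and 100.
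The results are theoretical and apply to the stated noise model.
\end{abstract}

\maketitle

%\section{Introduction}
Trapped-ion quantum processors rely on microfabricated electrodes that hold the ions some tens of microns from a metal surface.
Fluctuating fields from that surface heat the motion used for entangling gates~\cite{Turchette,Brownnutt}.
Their spectral density $S_E(\omega)$ typically falls as $d^{-4}$ with the ion--electrode distance, and as $\omega^{-\alpha}$ with the secular frequency, with $0.5\lesssim\alpha\lesssim2$~\cite{Brownnutt,Hite21}.
The microscopic origin of this ``anomalous heating'' is still unsettled.

Allcock {\it et al}~\cite{Allcock} first showed that treating the surface {\it in situ} can lower the noise.
Ultraviolet laser pulses halved $S_E$ and gave $\alpha=0.57(3)$, against $0.93(5)$ before treatment.
They proposed two explanations: removal of contaminants, and a change of topography seen in the irradiated gold film.
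Later work concentrated on the first, and argon-ion milling has given reductions of about two orders of magnitude~\cite{Hite12,Daniilidis}.
Milling, however, leaves the surface rough on the scale of tens of nanometres~\cite{Kim}.

On the theoretical side, the closest study of topography is that of Lin, Low and Chuang~\cite{Lin}.
They treat immobile vibrating adsorbates~\cite{Safavi} perturbatively, and predict large effects at cryogenic temperatures because curvature shifts the binding potential.
Other geometric studies concern the overall shape of the trap~\cite{Low,Teller,Nadiger}.
Mobile adsorbates have been treated separately.
Diffusion over a homogeneous flat electrode gives noise many orders of magnitude below that observed, so existing models add patches on which the dipole moment differs~\cite{Brownnutt,Kim,Hite21} or correlated adsorbate motion~\cite{Foulon}.
We show that roughness is enough: a dipole couples to the ion more strongly on a crest than in a valley, so its field fluctuates as it moves between them.
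The general idea that diffusion through a non-uniform coupling produces noise is familiar from field emission~\cite{Gesley} and from flux noise in SQUIDs~\cite{Faoro}.

This suggests using the laser to smooth the electrode.
In pulsed-laser polishing a thin layer is melted, and viscosity damps the capillary waves on it~\cite{Perry,Vadali}.
The process is modelled by multiplying each Fourier component of the height by $\exp(-k^2\xi^2/2)$.
Here $\xi^2=4\nu t$, where $\nu$ is the kinematic viscosity and $t$ is the accumulated melt time.
For gold, $\nu\approx3\times10^{-7}$~m$^2$/s, so $\xi=1~\mu$m corresponds to $t\approx0.8~\mu$s.
We adopt this filter as our definition of polishing and prove how much it reduces the noise.
No experiment or simulation is reported.

%\section{Model}
The electrodes are taken to be gapless and grounded at the secular frequency.
They fill the region $y<h({\bf r})$, where ${\bf r}=(x,z)$ and $h$ is smooth with bounded derivatives of all orders.
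The ion is at ${\bf r}=0$, $y=d$.
The operators $\nabla$ and $\Delta$ act on ${\bf r}$.
We write $(f,f')=\int ff'\,\rmd^2r$ and $\|f\|^2=\int|f|^2\rmd^2r$.
The area element is $J\,\rmd^2r$ with $J=(1+|\nabla h|^2)^{1/2}$, and $\langle f,f'\rangle=(Jf,f')$.

Each adsorbate carries a dipole $\mu$ along the local normal, defined so that a uniform layer of density $n$ shifts the surface potential by $n\mu/\epsilon_0$.
Consider a motional mode at any angle $\theta$ to the $y$ axis.
By reciprocity~\cite{Low}, the field of an adsorbate along this mode is $\mu/\epsilon_0$ times the normal derivative, at the adsorbate, of a potential $u$.
This is the potential of a unit dipole placed at the ion along the mode, with $u=0$ on the electrode.

For $h=0$ we call this potential $u_0$ and its normal derivative $K_0$.
The Fourier transform of $K_0$ is $k\rme^{-kd}$ times an angular factor, which gives $\|K_0\|^2=3(1+\cos^2\theta)/(32\pi d^4)$.
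From now on $u$ and $u_0$ are divided by $\|K_0\|$, and their normal derivatives are called $K$ and $g$.
Then
\begin{equation}
\|\,|\nabla|^jg\|=\left[(2j+3)!/6\right]^{1/2}(2d)^{-j},
\label{eq:g}
\end{equation}
so that $\|g\|=1$ and $\|\nabla g\|=\sqrt5/d$.

The adsorbates have uniform density $n$ and diffuse independently with diffusion constant $D$.
Let $L$ be $-D$ times the Laplace--Beltrami operator of the surface.
The field autocorrelation is $(n\mu^2/\epsilon_0^2)\|K_0\|^2\langle K,\rme^{-|t|L}K\rangle$.
The one-sided spectrum is therefore $S_E=S_0\Phi$, with
\begin{equation}
\fl S_0=\frac{3(1+\cos^2\theta)\,n\mu^2}{8\pi\epsilon_0^2d^4},\qquad
\Phi=\langle K,F(L)K\rangle,\qquad
F(\lambda)=\frac{\lambda}{\lambda^2+\omega^2}.
\label{eq:S}
\end{equation}
An ion of charge $e$ and mass $M$ heats at the rate $e^2S_E/(4M\hbar\omega)$.
The diffusion length on the time scale of its motion is $\ell=(D/\omega)^{1/2}$.
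For a flat electrode and $\ell\ll d$, equation~(\ref{eq:g}) gives $\Phi\simeq5D/(\omega d)^2$, the known $d^{-6}$ law~\cite{Brownnutt}.

Five numbers describe the surface.
Three are worst-case values: the height $A=\sup|h|$, the slope $m=\sup|\nabla h|$, and the curvature $\kappa$.
The last is the supremum of $|\Delta h|$ and of the moduli of the eigenvalues of the Hessian of $h$.
The other two are the rms slope and height seen by the ion,
\begin{equation}
\sigma=\|g\nabla h\|,\qquad w=\|gh\|+A^2/d,
\end{equation}
where the term $A^2/d$ is negligible in practice.
We assume throughout that $A\le10^{-3}d$.

%\section{Results}
Our first result is a two-sided bound on the noise.
If $m\le1/4$, then at every frequency
\begin{equation}
\Phi\le\frac{D}{\omega^2}\left(c_1\kappa+\frac{c_2}{d}\right)^2
\label{eq:upper}
\end{equation}
with $(c_1,c_2)=(2.3,4.6)$.
If $m\le1/100$, one may take $(c_1,c_2)=(1.04,2.3)$.
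Conversely, if $m\le1/4$ and $0<A/d\le\sigma^2/100$, then
\begin{equation}
\Phi\ge\frac{D}{\omega^2}\,\frac{\sigma^4}{10\,(w^2+4\kappa^2\ell^4)}.
\label{eq:lower}
\end{equation}
For a uniformly rough surface both bounds become independent of $d$ at large $d$, so $S_E$ scales as $d^{-4}$.
They agree up to a constant factor when the roughness has a single lateral scale larger than $\ell$.

The main result follows from these bounds.
Take any surface that satisfies the conditions of~(\ref{eq:lower}) and polish it with $\xi\ge80A$.
Then, at unchanged $n$, $\mu$ and $D$, the heating rate falls by a factor
\begin{equation}
R\ge\frac{\sigma^4}{10\,(w^2+4\kappa^2\ell^4)\,(1.6A/\xi^2+2.3/d)^2},
\label{eq:R}
\end{equation}
where all roughness parameters refer to the untreated surface.
For $\xi<80A$ the same holds with $3.4$ and $4.6$ in place of $1.6$ and $2.3$.
The bound grows as $\xi^4$ until $\xi\sim(Ad)^{1/2}$.
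At large $\xi$ the bound on the remaining noise is within $6\%$ of the flat-electrode value $5D/(\omega d)^2$.
Equation~(\ref{eq:R}) contains neither $n$ nor $\mu$.
It also holds for a mixture of species if $\ell$ is evaluated for the fastest one, since their spectra add.

As an example, take $d=80~\mu$m and $\omega/2\pi\ge500$~kHz.
Take also $D\le10^{-10}$~m$^2$/s, which covers the room-temperature range estimated in~\cite{Kim} and gives $\ell^2\le32$~nm$^2$.
Consider all surfaces with
\begin{equation}
\fl \sigma\ge1/8,\qquad m\le1/4,\qquad w\le2~{\rm nm},\qquad A\le6~{\rm nm},\qquad\kappa\le0.05~{\rm nm}^{-1}.
\label{eq:class}
\end{equation}
One of them is $h=h_0(\cos k_0x+\cos k_0z)$ with $h_0=0.75$~nm and a period of $35$~nm, comparable to the relief imaged on gold trap electrodes~\cite{Kim}.
For every surface in this class, (\ref{eq:R}) gives $R>380$ at $\xi=0.5~\mu$m and $R>1100$ at $\xi=1~\mu$m.

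The next result gives the shape of the spectrum.
Let $\beta=(A+\ell)/d$ and let a hat denote the Fourier transform.
For $m\le1/4$,
\begin{equation}
\fl \left|\Phi-\Phi_0\right|\le\frac{C\,(\sigma+\beta)(m\sigma+\beta)}{\omega},\qquad
\Phi_0=\int\frac{\rmd^2k}{(2\pi)^2}\,k^2F(Dk^2)\,|\widehat{gh}({\bf k})|^2,
\label{eq:spec}
\end{equation}
where $C$ denotes an absolute constant, here and below.
Roughness at wavenumber $k$ thus contributes a Lorentzian of width $Dk^2$, weighted by its mean-square slope.

For a stationary random surface with height spectrum ${\cal C}(k)$, the mean of $|\widehat{gh}|^2$ is $\cal C$ convolved with $|\hat g|^2$.
The latter has unit weight and width $\sim1/d$, so at large $d$ we may replace $|\widehat{gh}|^2$ by $\cal C$.
Suppose that ${\cal C}={\cal C}_0k^{-2-2H}$, with $0<H<2$, in a band of wavenumbers, and that it vanishes elsewhere.
For a fixed band and large $d$, the relative error in~(\ref{eq:spec}) is $O(m)$.
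Substitute $\tau=k^2\ell^2$ and use $\int_0^\infty\tau^{1-H}(1+\tau^2)^{-1}\rmd\tau=\pi/[2\sin(\pi H/2)]$.
As the band widens on both sides of $1/\ell$, the mean of $\Phi_0$ tends to
\begin{equation}
\frac{{\cal C}_0\,D^{H-1}}{8\sin(\pi H/2)}\;\omega^{-H},\qquad\mbox{so that}\quad\alpha=H.
\label{eq:H}
\end{equation}
For a self-affine surface, $H$ is the Hurst exponent.

Immobile dipoles behave very differently.
Suppose that they are uniformly distributed and fluctuate independently, with a common spectrum that does not depend on position.
Their noise, relative to that of a flat electrode, is $\langle K,K\rangle$ at all frequencies.
For any slope $m$ we find
\begin{equation}
\fl 1-5(1+m)^2\frac Ad\;\le\;\langle K,K\rangle\;\le\;(1+m^2)^{1/2}\left[1+5(1+m)^2\frac Ad\right].
\label{eq:pinned}
\end{equation}
Up to the terms in $A/d$, the flat electrode is the quietest, and smoothing gains at most a factor $(1+m^2)^{1/2}$.

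We now derive these results.
Write $\delta=A/d$, $J_*=(1+m^2)^{1/2}$ and $s=m/J_*$, so that $|\nabla h|/J\le s$ and $|\nabla J|\le s\kappa$.
For $m\le1/4$ we have $J_*\le1.0308$ and $s\le0.2426$.
The quadratic form ${\cal E}(f)=\langle f,Lf\rangle$ is $D$ times the integral of the squared surface gradient, and so
\begin{equation}
J_*^{-1}D\|\nabla f\|^2\le{\cal E}(f)\le J_*D\|\nabla f\|^2.
\label{eq:E}
\end{equation}

The electrostatics is controlled by a classical identity of Rellich~\cite{Rellich,JK,Agrawal}.
Let $\phi_f$ be the finite-energy harmonic function in the vacuum with boundary value $f$.
Let $N=\partial_y-\nabla h\cdot\nabla$, evaluated on the surface, and put $\Lambda f=-N\phi_f$.
This is the Dirichlet-to-Neumann operator.
It is self-adjoint on $L^2$, with domain the Sobolev space $H^1$.
If $B=\partial_y\phi_f$ and ${\bf V}=\nabla\phi_f$ on the surface, then $\nabla f={\bf V}+B\nabla h$ and $J^2B=\nabla h\cdot\nabla f-\Lambda f$.
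The Maxwell stress of $\phi_f$ is divergence-free, so the total vertical force on the surface vanishes:
$\int(B^2-2B\,{\bf V}\cdot\nabla h-|{\bf V}|^2)\,\rmd^2r=0$.
Equivalently,
\begin{equation}
\|JB\|=\|(\Lambda f-\nabla h\cdot\nabla f)/J\|=\|\nabla f\|.
\label{eq:rellich}
\end{equation}
The triangle inequality then gives
\begin{equation}
(1-s)\|\nabla f\|\le\|\Lambda f\|\le(J_*+m)\|\nabla f\|.
\label{eq:Lambda}
\end{equation}

We also need the flat solution on the rough surface.
For $|y|<d$ it is $u_0=|\nabla|^{-1}\sinh(y|\nabla|)\,g$.
Let $b$, $P$, ${\bf W}$, ${\bf Y}$ and $Z$ be the values at $y=h$ of $u_0$, $\partial_yu_0$, $\nabla u_0$, $\nabla\partial_yu_0$ and $\partial_y^2u_0$, and let ${\bf Q}=\int_0^h\nabla u_0\,\rmd y$.
Expand in powers of $h$, and bound each term using $|h|\le A$ and~(\ref{eq:g}).
For $\delta\le10^{-3}$ this gives
\begin{eqnarray}
\|b-gh\|\le2A\delta^2,\qquad\|P-g\|\le4\delta^2,\qquad\|{\bf W}\|\le2.3\,\delta,\nonumber\\
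\|{\bf Y}\|\le2.24/d,\qquad\|Z\|\le0.01/d,\qquad\|{\bf Q}\|\le1.2A\delta.
\label{eq:strip}
\end{eqnarray}
The chain rule and Laplace's equation give
\begin{equation}
\fl \nabla b={\bf W}+P\nabla h,\qquad\nabla P={\bf Y}+Z\nabla h,\qquad\nabla\cdot{\bf Q}={\bf W}\cdot\nabla h-(P-g).
\label{eq:chain}
\end{equation}
The exact potential is $u=u_0-\phi_b$, and $JK=Nu$.
Hence
\begin{equation}
JK=P-{\bf W}\cdot\nabla h+\Lambda b=g+q,\qquad q=\Lambda b-\nabla\cdot{\bf Q}.
\label{eq:JK}
\end{equation}
Let $a=\partial_yu$ on the surface.
Since $u$ vanishes there, $\nabla u=-a\nabla h$ and $K=Ja$.

We begin with the immobile dipoles.
For $f=b$ we have $B=P-a$, so (\ref{eq:rellich}) reads $\|K-JP\|^2=\|{\bf W}+P\nabla h\|^2$.
Expand both squares and use~(\ref{eq:JK}) for $(JK,P)$.
All terms containing $\nabla h$ cancel, leaving
\begin{equation}
\|K\|^2=\|P\|^2+\|{\bf W}\|^2+2(\Lambda P,b).
\end{equation}
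By (\ref{eq:Lambda})--(\ref{eq:chain}), the last term is at most $2(1+2m)(2.24+0.01m)(1+2\delta^2)\,\delta$ in modulus.
The sum of the first two differs from 1 by at most $14\delta^2$.
Thus $|\,\|K\|^2-1|\le5(1+m)^2\delta$, and (\ref{eq:pinned}) follows from $1\le J\le J_*$.
For $m\le1/4$ we also obtain $\|a\|\le\|K\|\le1.004$.

For the upper bound we need $\nabla K$.
On the surface, Laplace's equation gives $N\partial_yu=\nabla\cdot(a\nabla h)$, a relation familiar from water-wave theory~\cite{Lannes}.
Moreover $\partial_yu=\partial_yu_0+\phi_f$ with $f=a-P$, so $N\partial_yu=Z-{\bf Y}\cdot\nabla h-\Lambda f$.
Equating the two expressions,
\begin{equation}
\Lambda f-\nabla h\cdot\nabla f=Z-a\Delta h-\nabla h\cdot({\bf Y}+\nabla P+2\nabla f).
\end{equation}
Insert this in~(\ref{eq:rellich}), and use $\nabla K=J\nabla a+a\nabla J$, to obtain
\begin{eqnarray}
(1-2s)\|\nabla f\|\le\kappa\|a\|+\|Z\|+s\,(\|{\bf Y}\|+\|\nabla P\|),\nonumber\\
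\|\nabla K\|\le J_*(\|\nabla f\|+\|\nabla P\|)+s\kappa\|a\|.
\end{eqnarray}
With $\|\nabla P\|\le(2.24+0.01m)/d$, these inequalities give
\begin{equation}
\|\nabla K\|\le\left\{\begin{array}{ll}
2.26\,\kappa+4.52/d & \quad(m\le1/4),\\
1.035\,\kappa+2.297/d & \quad(m\le1/100).
\end{array}\right.
\label{eq:gradK}
\end{equation}
Since $F(\lambda)\le\lambda/\omega^2$, we have $\Phi\le{\cal E}(K)/\omega^2$.
Equations~(\ref{eq:E}) and~(\ref{eq:gradK}) now prove~(\ref{eq:upper}).

For the lower bound, note that $1/F(\lambda)=\lambda+\omega^2/\lambda$.
The Cauchy--Schwarz inequality gives, for any trial function $f$,
\begin{equation}
\langle K,f\rangle^2\le\Phi\left[{\cal E}(f)+\omega^2\langle f,L^{-1}f\rangle\right].
\label{eq:CS}
\end{equation}
We choose $f=q/J=K-g/J$ and estimate the three quantities in turn.
The hypotheses imply $\sigma\le1/4$ and $\delta\le\sigma/400$.

First, for any $\chi\in H^1$, (\ref{eq:Lambda}) and~(\ref{eq:strip}) give
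\begin{equation}
|(q,\chi)|=|(b,\Lambda\chi)+({\bf Q},\nabla\chi)|\le1.281\,w\,\|\nabla\chi\|.
\label{eq:dual}
\end{equation}
Together with~(\ref{eq:E}), this shows that $\langle f,L^{-1}f\rangle=\sup_\chi(q,\chi)^2/{\cal E}(\chi)\le1.7w^2/D$.

Second, an integration by parts gives
\[
\sigma^2=-\int h\,\nabla\cdot(g^2\nabla h)\,\rmd^2r\le\kappa A+1.12\,\delta.
\]
Since $\sigma^2\ge100\,\delta$, it follows that $\kappa\ge98/d$.
Therefore $\|\nabla f\|\le\|\nabla K\|+\sqrt5/d+s\kappa\le2.58\,\kappa$, and ${\cal E}(f)\le6.9D\kappa^2$.

Third, (\ref{eq:strip}) and~(\ref{eq:chain}) give $\|\nabla b\|\ge\sigma-2.31\,\delta$ and $\|\nabla\cdot{\bf Q}\|\le0.58\,\delta$.
By~(\ref{eq:Lambda}), $\|q\|\ge0.75\,\sigma$.
Now write
\begin{equation}
\langle K,f\rangle=(q,q/J)-\left(g(1-1/J),q\right)+(g,q).
\end{equation}
Because $1-1/J\le|\nabla h|^2/2$, we have $\|g(1-1/J)\|\le m\sigma/2\le\sigma/8$.
Equation~(\ref{eq:dual}) with $\chi=g$ gives $|(g,q)|\le2.9\,\delta\le0.029\,\sigma^2$.
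Hence
\[
\langle K,f\rangle\ge\|q\|\left(\|q\|/J_*-\sigma/8\right)-0.029\,\sigma^2\ge0.42\,\sigma^2.
\]
Substituting the three estimates in~(\ref{eq:CS}) yields $\Phi\ge\sigma^4/(40D\kappa^2+10\,\omega^2w^2/D)$, which is~(\ref{eq:lower}).

Polishing convolves $h$ with a normalized Gaussian $G$ of standard deviation $\xi$.
This increases neither $A$ nor $m$.
The $L^1$ norms of $\partial_xG$, $\partial_x^2G$ and $\Delta G$ are $(2/\pi)^{1/2}/\xi$, $4(2\pi\rme)^{-1/2}/\xi^2$ and $4/(\rme\xi^2)$, and $G$ is isotropic.
The polished surface therefore has slope at most $0.8A/\xi$ and curvature at most $1.472A/\xi^2$.
Its slope is at most $1/100$ when $\xi\ge80A$.
Dividing (\ref{eq:lower}) for the original surface by (\ref{eq:upper}) for the polished one proves~(\ref{eq:R}) and its variant for smaller $\xi$.

It remains to prove~(\ref{eq:spec}).
Put $v=gh$ and $p=\Lambda v$.
By (\ref{eq:Lambda})--(\ref{eq:chain}), $\|\nabla(b-v)\|\le C\delta$, and both $\|\nabla v\|$ and $\|p\|$ are at most $C(\sigma+\delta)$.
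Equation~(\ref{eq:JK}) then gives $K=p/J+g+\rho$ with $\|\rho\|\le C(m\sigma+\delta)$.
The quantity $\langle f,F(L)f\rangle^{1/2}$ is a seminorm, whose square is bounded by both $\langle f,f\rangle/(2\omega)$ and ${\cal E}(f)/\omega^2$.
Using the first bound for $\rho$ and $p/J$, and the second for $g$, we find
\begin{equation}
|\Phi-\langle p/J,F(L)\,p/J\rangle|\le C(\sigma+\beta)(m\sigma+\beta)/\omega.
\label{eq:step}
\end{equation}

Now consider three quadratic forms with associated weights.
They are ${\cal E}_1={\cal E}$ with weight $J_1=J$, ${\cal E}_2(f)=D\|\Lambda f\|^2$ with $J_2=1$, and ${\cal E}_3(f)=D\|\nabla f\|^2$ with $J_3=1$.
By (\ref{eq:E}) and~(\ref{eq:Lambda}), the forms agree to within factors $1+O(m)$, as do the weights.
For a real source $f$, let $\psi_j$ solve ${\cal E}_j(\psi_j,\chi)-\rmi\omega(J_j\psi_j,\chi)=(f,\chi)$ for all $\chi$, where ${\cal E}_j(\cdot,\cdot)$ is the associated bilinear form.
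Testing each equation with the other solution and subtracting gives
\begin{equation}
\fl |(f,\psi_i-\psi_j)|\le Cm\,{\cal E}_i(\psi_i)^{1/2}{\cal E}_j(\psi_j)^{1/2}+\omega\,\sup|J_i-J_j|\;\|\psi_i\|\,\|\psi_j\|.
\label{eq:compare}
\end{equation}
We use this twice.

For $f=p$, the spectral theorem bounds ${\cal E}_j(\psi_j)$ and $\omega\|\psi_j\|^2$ by $C\|p\|^2/\omega$.
Since $F(\lambda)={\rm Re}\,(\lambda-\rmi\omega)^{-1}$, the case $(i,j)=(1,2)$ shows that $\langle p/J,F(L)\,p/J\rangle$ differs from $(p,F(D\Lambda^2)p)$ by at most $Cm\|p\|^2/\omega$.

For $f=v$, the identity $\lambda F(\lambda)=1-\omega\,{\rm Im}\,(\lambda-\rmi\omega)^{-1}$ gives
\begin{equation}
(p,F(D\Lambda^2)p)-\Phi_0=-(\omega/D)\,{\rm Im}\,(v,\psi_2-\psi_3).
\end{equation}
Here the weights are equal and ${\cal E}_j(\psi_j)\le{\cal E}_j(v)/\omega^2$.
By~(\ref{eq:compare}), the difference is at most $Cm\|\nabla v\|^2/\omega$.
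Adding these two errors to~(\ref{eq:step}) completes the proof.

%\section{Discussion}
Within the diffusion model, smoothing therefore gives a guaranteed reduction ten times larger than the hundredfold reduction measured for ion milling, and it does so without removing contamination.
It could be applied before the trap is assembled, since it does not rely on the surface staying clean.
The upper bound~(\ref{eq:upper}) also survives interactions between adsorbates and a non-uniform binding energy.
It needs only equilibrium Brownian motion with diffusion constant $D$ and mean density at most $n$, because the Dirichlet form of the sum of $K$ over all adsorbates is then at most $n{\cal E}(K)$.

The mechanism can be of the observed size.
Take the periodic surface given after~(\ref{eq:class}), with $D=10^{-10}$~m$^2$/s, $n=10^{18}$~m$^{-2}$ and $\mu=3$~debye.
These values of $n$ and $\mu$ are similar to those in~\cite{Kim}, while $D$ is ten times the largest value considered there.
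For an axial mode at $500$~kHz and $d=80~\mu$m, the leading term $\Phi_0$ gives $\alpha\approx1$ and $S_E\approx1\times10^{-11}$~V$^2$m$^{-2}$Hz$^{-1}$.
This figure is an estimate, since we have not evaluated $C$.
After polishing with $\xi=1~\mu$m, (\ref{eq:upper}) guarantees that the same adsorbates produce less than $6\times10^{-17}$~V$^2$m$^{-2}$Hz$^{-1}$.

The results also bear on the topographic explanation offered in~\cite{Allcock}.
For immobile dipoles with a fixed spectrum, a change of shape cannot alter $\alpha$, and by~(\ref{eq:pinned}) a factor of two would require slopes of about $60^\circ$ or more.
For mobile dipoles a mild change of shape can alter both $S_E$ and $\alpha$, and (\ref{eq:H}) accommodates both measured exponents.
This does not identify the cause in that experiment, where the trap was slotted and no roughness spectrum was reported.

The factor $R$ is not a prediction for the total heating rate of a real trap.
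Noise from immobile dipoles, chemical patches, dielectrics and electronics is not covered by~(\ref{eq:R}), and would set a floor.
We have also omitted electrode edges, and the atomic steps and grain-boundary grooves that remain when a melt solidifies.
To leading order in~(\ref{eq:spec}), a residual rms slope $\sigma'$ at the original lateral scale limits the gain to $(\sigma/\sigma')^2$.
Finally, the damage seen in~\cite{Allcock} suggests polishing thick films, preferably before they are patterned.

Two measurements would test the mechanism.
The first is to compare heating rates with the roughness spectrum of the same electrode, before and after smoothing, using~(\ref{eq:spec}).
The second follows from~(\ref{eq:S}), in which $D\Phi$ depends on $D$ and $\omega$ only through $\omega/D$.
For a single species at fixed coverage this gives the exact relation $\partial\ln S_E/\partial\ln D=\alpha-1$.
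A trap with $\alpha\le1$ whose noise rises with temperature is therefore not dominated by one such species.
Where these tests are passed, (\ref{eq:upper}) specifies the slope and curvature that an electrode needs to reach a chosen noise level.

\end{document}
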